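\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\makeatletter\let\c@equation\c@theo\makeatother
\renewcommand\theequation{\thetheo}

\def\CM{{\mathbb C}}\def\ZM{{\mathbb Z}}\def\SM{{\mathbb S}}\def\TM{{\mathbb T}}
\def\CC{{\mathcal C}}\def\DC{{\mathcal D}}\def\JC{{\mathcal J}}\def\MC{{\mathcal M}}
\def\OC{{\mathcal O}}\def\PC{{\mathcal P}}\def\RC{{\mathcal R}}\def\SC{{\mathcal S}}
\def\TC{{\mathcal T}}\def\Sb{{\mathbf S}}\def\Zb{{\mathbf Z}}\def\unb{{\mathbf 1}}
\def\e{\varepsilon}\def\z{\zeta}\def\mub{{\boldsymbol\mu}}\def\rev{{\mathrm{rev}}}
\def\ext{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}\DeclareMathOperator{\Irr}{Irr}
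\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\FP}{FPdim}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{Vec}\DeclareMathOperator{\diag}{diag}
\newcommand{\boite}[1]{\begin{center}\fbox{\begin{minipage}{0.82\textwidth}
{\bf Hypothesis and notation.} {\it #1}\end{minipage}}\end{center}}

\begin{document}

\title{Uniqueness of the categorification of Malle's fusion data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e and Rouquier categorified the $\ZM$-fusion datum attached by Malle to a cyclic
group, and Lacabanne extended their theorem to all families of $G(d,1,n)$ by means of
slightly degenerate fusion categories. We prove that each of these data has only one
such categorification, up to an equivalence which is itself unique up to isomorphism.
We assume neither unitarity nor any knowledge of the fusion rules. The same result holds
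for the families of $G(d,d,n)$ without degenerate symbols.
\end{abstract}

\maketitle

Malle~\cite{malle} attaches a Fourier matrix and eigenvalues of Frobenius to each family of
unipotent characters of an imprimitive spetsial reflection group. For $G(d,1,n)$, the structure
constants given by Verlinde's formula are integers~\cite{cuntz}, but some of them can be
negative. Bonnaf\'e and Rouquier~\cite{BR} realized the datum of the cyclic group $G(d,1,1)$ in a
quotient of the category of modules over the double of the Taft algebra.
Lacabanne~\cite{la1} showed that their simple modules span a slightly degenerate fusion
category, in which the signs are carried by a transparent object $\e$ of dimension $-1$. He then
constructed such categories for some families of $G(d,1,n)$ from doubles of quantum Borel
algebras~\cite{la2}, and for all families from quantum general linear groups~\cite{la3}.
Certain families of $G(d,d,n)$ are treated in~\cite{LTV}.

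These are existence theorems, and they leave open how much the category depends on the
construction. We show that it does not depend on it at all (Theorem~\ref{theo:main}):
{\it for every family of $G(d,1,n)$, Malle's datum has exactly one slightly degenerate
categorification, and an equivalence between two categorifications is unique up to isomorphism.}
In particular, the category spanned by the simple modules of Bonnaf\'e and Rouquier is the only
possible one for a cyclic group.

Categories with fusion rules of type $A$ are classified by the work of Kazhdan and
Wenzl~\cite{KW}; see also~\cite{CGY}. The difficulty here is that the fusion rules are not
given. Verlinde's formula only computes the differences $N_{X,Y}^Z-N_{X,Y}^{\e Z}$, and a summand
$Z\oplus\e Z$ of $X\otimes Y$ contributes to none of the traces which make up the datum. Most of
the paper is spent proving that there are no such summands (Theorem~\ref{theo:fusion}).
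Our proof also covers the families of $G(d,d,n)$ without degenerate symbols, hence all families
of $G(d,d,n)$ when $d$ is prime. It does not cover the other families of $G(d,d,n)$ or the
primitive groups.

\medskip

Section~\ref{sec:data} introduces the data built from exterior powers of the character table of a
cyclic group. In Section~\ref{sec:center}, we pass to the Drinfeld center of an unknown
categorification. A congruence modulo $2$ between Frobenius-Schur indicators produces
$\mathfrak{sl}_2$-triples which act by integer matrices on the objects that do not centralize $\e$.
We use them in Section~\ref{sec:fp} to compute the Frobenius-Perron dimensions, and then the fusion
rules. Section~\ref{sec:rec} reconstructs the category by the method of~\cite{KW,blanchet,TW}.
Section~\ref{sec:malle} applies this to Malle's data. Appendix~\ref{sec:app} contains what we need
about $S$-matrices of categories which are not spherical.

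\section{Fusion data}\label{sec:data}

All categories are $\CM$-linear, and we use the terminology of~\cite{egno}. In a braided pivotal
fusion category, $\Tr$ is the right trace (written $\Tr_+$ in~\cite{BR}), $\dim X=\Tr(\Id_X)$, and
$\theta_X=(\Id_X\otimes\Tr)(c_{X,X})$ is the twist. We put $S_{X,Y}=\Tr(c_{Y,X}c_{X,Y})$. For $Y$
simple, $s_Y:X\mapsto S_{X,Y}/\dim Y$ is a character of the Grothendieck ring. The adjoint of an
operator $u$ on a Hermitian space is written $u^\dagger$.

\subsection{Categorifications}
By a {\it datum} we mean a finite set $\JC$ with a distinguished element $I$, an invertible
symmetric matrix $\SM$ indexed by $\JC$ with no zero in row $I$, and an invertible diagonal matrix
$\TM$. The following is the notion of categorification used in~\cite{la1,la3}.

\begin{defi}
A {\bf categorification} of a datum is a braided pivotal fusion category $\DC$, with objects
$(Y_J)_{J\in\JC}$, such that:
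\begin{itemize}
\item[(a)] the symmetric center of $\DC$ has two simple objects $\unb$ and $\e$, with $\dim\e=-1$
and $\theta_\e=1$;
\item[(b)] the $Y_J$ and the $\e Y_J=\e\otimes Y_J$ are the simple objects of $\DC$, without
repetition, and $Y_I=\unb$;
\item[(c)] $S_{Y_J,Y_K}=\SM_{J,K}/\SM_{I,I}$ and $\theta_{Y_J}=\TM_J/\TM_I$.
\end{itemize}
An equivalence of categorifications is a braided pivotal equivalence which respects the
isomorphism classes of the $Y_J$. The datum is {\bf rigid} if any two categorifications are related
by an equivalence, unique up to monoidal isomorphism.
\end{defi}

A nondegenerate category satisfying (c) gives a categorification after taking its product with super
vector spaces. Rescaling $\SM$ or $\TM$ has no effect on the definition. Conjugating $\SM$ by a
diagonal matrix of signs amounts to exchanging some $Y_J$ with $\e Y_J$. We make such changes freely.

\subsection{Exterior powers}
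We fix $d\ge2$. Let $V$ be the Hermitian space with orthonormal basis $(v_j)_{j\in\ZM/d}$. Let
$\xi\in\CM$ be such that $\z=\xi^2$ is a primitive $d$-th root of unity and $\xi^{d^2}=1$. Then
$\xi^{j^2}$ depends only on $j$ modulo $d$. We define operators on $V$ by
$$xv_j=v_{j+1},\qquad yv_j=\z^jv_j,\qquad \SC=(\z^{jk})_{j,k},\qquad\TC=\diag(\xi^{j^2}).$$
They satisfy
\begin{equation}\label{eq:xy}
\SC x=y\SC,\qquad \SC y=x^{-1}\SC,\qquad \TC^2x\TC^{-2}=\z xy^2.
\end{equation}

For $1\le i\le r$, choose such a number $\xi_i$, an integer $1\le n_i\le d$, and a set
$I_i\subset\ZM/d$ of $n_i$ consecutive residues. We call $i$ a {\it colour}. When a colour is
fixed, the symbols $\xi$, $\z$, $y$, $\SC$, $\TC$ refer to $\xi_i$. Let $\JC$ be the set of tuples
$J=(J_1,\dots,J_r)$ of subsets of $\ZM/d$ with $|J_i|=n_i$. It indexes the standard orthonormal
basis $(v_J)$ of
$$E=\ext^{n_1}V\otimes\cdots\otimes\ext^{n_r}V.$$
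We call $I=(I_i)$, $\SM=\bigotimes_i\ext^{n_i}\SC$, $\TM=\bigotimes_i\ext^{n_i}\TC$ an {\it exterior
datum}. Its relation with Malle's matrices is due to Cuntz~\cite{cuntz}.

A colour with $n_i=d$ can be omitted. By Jacobi's identity on complementary minors, replacing
$(n_i,\xi_i)$ by $(d-n_i,\xi_i^{-1})$ and each $J_i$ by its complement changes the datum only by
scalars and signs. So we may assume that $1\le n_i\le d/2$, and we do so until the end of
Section~\ref{sec:rec}.

For $u\in\End(V)$, let $\partial_i(u)$ be the operator on $E$ given by the action of $u$ as a
derivation on the $i$-th factor. The map $\partial_i$ respects commutators and adjoints. A {\it
$k$-move of colour $i$ at $j$} replaces an element $j\in J_i$ by $j+k$, provided $j+k\notin J_i$.
For $k\neq0$ in $\ZM/d$, the matrix of $\partial_i(x^k)$ has entries $\pm1$ at these moves and $0$
elsewhere.

\subsection{The signed Grothendieck ring}\label{sub:signed}
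Let $\DC$ categorify an exterior datum, and put $s_J=s_{Y_J}$. The ring $\Gr^-(\DC)=\Gr(\DC)/(1+[\e])$
has basis $(Y_K)$ and characters $s_J(Y_K)=\SM_{J,K}/\SM_{J,I}$. These separate its elements, so the
ring is determined by the datum.

Shifting the last $m$ elements of $I_i$ by $1$ gives a tuple $K$ for which $s_J(Y_K)$ is, up to a sign
independent of $J$, the $m$-th elementary symmetric function of $(\z^j)_{j\in J_i}$. Hence
$\Gr^-(\DC)$ contains every symmetric polynomial in $(\z^j)_{j\in J_i}$ with integer coefficients. In
particular, there is a simple object $X_i$ such that
$$s_J(X_i)=\sum_{j\in J_i}\z^j.$$
By~\eqref{eq:xy}, multiplication by $X_i$ on $\Gr^-(\DC)$ has matrix $\partial_i(x)$.

\section{The Drinfeld center}\label{sec:center}

\subsection{A nondegenerate extension}

\begin{lem}\label{lem:double}
If $\DC$ categorifies an exterior datum, then the centralizer of $\e$ in the Drinfeld center
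$\Zb(\DC)$ contains $\DC$ and also categorifies an exterior datum.
\end{lem}

\begin{proof}
The category $\Zb(\DC)$ is nondegenerate and pivotal. It contains $\DC$ and $\DC^\rev$ as
centralizers of one another, and their intersection is spanned by $\unb$ and $\e$. By the double
centralizer theorem, they generate the centralizer of $\e$, whose symmetric center is spanned by
$\unb$ and $\e$. For simple objects $X,X'\in\DC$ and $Y,Y'\in\DC^\rev$, we have
$$\Hom(X\otimes Y,X'\otimes Y')\simeq\Hom(X'^*\otimes X,Y'\otimes Y^*),$$
and only the summands $\unb$ and $\e$ contribute to the right-hand side. So $X\otimes Y$ is simple, and
is isomorphic to $X'\otimes Y'$ exactly when $(X',Y')$ is $(X,Y)$ or $(\e X,\e Y)$.
By~\eqref{eq:rev}, the objects $Y_J\otimes(Y_K^*)^\rev$ realize
$(\SM\otimes\overline\SM,\TM\otimes\overline\TM)$, which is an exterior datum.
\end{proof}

\boite{In Sections~\ref{sec:center} and~\ref{sec:fp}, $\MC$ is a nondegenerate braided pivotal fusion
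category with an object $\e$ whose centralizer $\MC_0$ categorifies an exterior datum, with $\e$ as
its transparent object. The notation of Section~\ref{sec:data} refers to $\MC_0$.}

\subsection{Two bases}
We have a grading $\MC=\MC_0\oplus\MC_1$, where the double braiding with $\e$ is $(-1)^a$ on $\MC_a$.
Let $H=H_0\oplus H_1$ be the Hermitian space with orthonormal basis $\Irr(\MC)$. We use the operators
of \S\ref{sub:modular}: multiplication $N_X$ by $X$, the diagonal operators $\Delta_X=\diag(s_Y(X))$ and
$\Theta=\diag(\theta_Y)$, the unitary $S$-matrix $\Sb$, and $U=\Sb\Theta^2\Sb^{-1}$.

Let $H_a^\pm$ be the $\pm1$-eigenspace of $N_\e$ in $H_a$. This decomposition is familiar for spin
modular categories, see~\cite{16fold}. The operator $\Delta_\e$ is $-1$ on $H_0$ and $1$ on $H_1$, and
conjugation by $\Sb$ exchanges $N_\e$ and $\Delta_\e$. Hence
$$\Sb H_0^-=H_0^-\qquad\text{and}\qquad\Sb H_1^-=H_0^+.$$
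Since $\theta_{\e Y}=\pm\theta_Y$, the operators $\Theta^2$ and $U$ preserve the four spaces $H_a^\pm$.

We identify both $H_0^+$ and $H_0^-$ with $E$, by $v_J=(Y_J\pm\e Y_J)/\sqrt2$. On both spaces,
$\Delta_i=\Delta_{X_i}$ is $\partial_i(y)$ and $\Theta$ is proportional to $\TM$. On $H_0^-$, the
operator $\Sb$ is proportional to $\SM$. Unless stated otherwise, $E$ now stands for $H_0^+$. Let
$$\RC=\{\Sb(R-\e R)/\sqrt2\mid R\in\Irr(\MC_1)\}\subset E.$$
This set is the union of an orthonormal basis and its negative, and it consists of eigenvectors of
$U$. Let $\OC$ be the ring of operators on $E$ which preserve the lattice $\ZM\RC$. It is stable under
taking adjoints. The set $\RC$ is the set of vectors of norm $1$ in $\ZM\RC$, and an orthogonal
projector which lies in $\OC$ fixes or kills each element of $\RC$. For $X\in\MC_0$, the operator
$\Delta_X=\Sb N_X\Sb^{-1}$ lies in $\OC$. So, by \S\ref{sub:signed},
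\begin{equation}\label{eq:sym}
\diag\bigl(f((\z^j)_{j\in J_i})\bigr)_{J\in\JC}\in\OC\quad
\text{for every symmetric polynomial $f$ over $\ZM$.}
\end{equation}

The character $\FP$ of $\Gr(\MC)$ is $s_O$ for a simple object $O$, which lies in $\MC_1$ because
$s_O(\e)=1$. Let $o=\Sb(O-\e O)/\sqrt2\in\RC$. Its coordinate on $v_J$ is $o_J=2\Sb_{Y_J,O}$. Therefore
\begin{equation}\label{eq:o}
o_J\neq0\qquad\text{and}\qquad\FP(Y_J)=|o_J/o_I|\qquad\text{for all $J\in\JC$.}
\end{equation}
Our aim is to compute the $|o_J|$. {\it Until the end of \S\ref{sub:even}, we assume that $d\ge5$.}

\subsection{A congruence}
Let $W_i=U\Delta_iU^{-1}=\Sb\Theta^2N_{X_i}\Theta^{-2}\Sb^{-1}$, and let $W_i^\pm$ be its restriction to
$H_0^\pm$. The $W_i$ are commuting normal operators. By~\eqref{eq:xy},
$$W_i^-=\partial_i(\z yx^{-2}).$$

\begin{lem}\label{lem:support}
In the basis $(v_J)$, the entries of $W_i^+$ have modulus $1$ at the $(-2)$-moves of colour $i$, and
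vanish elsewhere.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:integral}, the entries of $W_i$ are cyclotomic integers. As $W_i$ commutes
with $N_\e$, the entries of $W_i^+$ and $W_i^-$ are cyclotomic integers which are congruent modulo $2$.
The entries of $W_i^-$ are roots of unity at the $m$ moves in question and zero elsewhere. So $W_i^+$
does not vanish at these $m$ places.

Both operators are unitarily conjugate to $\partial_i(y)$. Hence $\sum|w|^2=m$, where $w$ runs over
the entries of $W_i^+$. Complex conjugation commutes with the automorphisms of a cyclotomic field, so
this equality also holds for every Galois conjugate of $W_i^+$. For a nonzero cyclotomic integer $w$,
the mean of the conjugates of $|w|^2$ is at least their geometric mean. It is therefore at least $1$,
with equality only if $|w|=1$. Averaging over the Galois group gives the result.
\end{proof}

Let $h\ge3$ be the order of $\z^2$, and let $\mub_h$ be the group of $h$-th roots of unity. If $d$ is
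even, let $V^s$ be the span of the $v_j$ with $j\equiv s\bmod2$, for $s\in\{0,1\}$. A {\it block} of $E$
is the span of the $v_J$ for which each $J_i$ has a prescribed number of odd elements. If $d$ is odd,
we put $V^0=V$, the index $s$ only takes the value $0$, and $E$ is the only block. By~\eqref{eq:o}, the
vector $o$ has a nonzero component in every block. We fix a set $\Omega$ of representatives of the
unit circle modulo $\mub_h$.

\begin{lem}\label{lem:gauge}
After modifying the identification $H_0^+\simeq E$ by a unitary diagonal matrix, we have on each block
$$W_i^+=\partial_i(\z yq),\qquad\text{where $q=\alpha_sx^{-2}$ on $V^s$.}$$
The numbers $\alpha_s\in\Omega$ may depend on $i$ and on the block.
\end{lem}

\begin{proof}
Two distinct $(-2)$-moves starting at the same $J$ can be performed in either order, so they span a
square with vertices $J$, $J'$, $J''$, $J'''$. We claim that the products of the entries of the $W_i^+$
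along $J\to J'\to J'''$ and along $J\to J''\to J'''$ agree. For moves of different colours, this follows
from the commutation of the $W_i^+$.

For moves of colour $i$ at $j$ and $k$, the sets $J'_i$ and $J''_i$ consist of a common part together
with $\{j-2,k\}$ and $\{j,k-2\}$ respectively. A tuple adjacent to both $J'$ and $J''$ contains the
common part and one element of each pair. Inspecting the four possibilities, and using $4\neq0$ in
$\ZM/d$, we see that $J$ is the only common predecessor of $J'$ and $J''$, and $J'''$ their only common
successor. The claim now follows from Lemma~\ref{lem:support} and the $(J',J'')$-entry of
$W_i^+W_i^{+\dagger}=W_i^{+\dagger}W_i^+$.

The same claim holds for the $W_i^-$. So the ratios of the entries of $W_i^+$ to those of $W_i^-$ form a
$1$-cocycle, with values in the unit circle, on the complex formed by the tuples, moves and squares. The
complex of a block is the $2$-skeleton of a product, over the pairs $(i,s)$, of connected complexes
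$C_{h,m}$ whose vertices are the $m$-subsets of an oriented cycle of length $h$. It suffices to show
that every cocycle on $C_{h,m}$ is cohomologous to a constant $\alpha\in\Omega$.

We may assume that $0<m<h$. Remove the moves across one edge of the cycle. What remains is the lattice
of partitions in an $m\times(h-m)$ box, in which two increasing paths with the same ends are related by
squares. So we may assume that the cocycle is $1$ on it. The removed moves correspond to the
$(m-1)$-subsets of the other $h-2$ points. Two of them which differ by a move are opposite sides of a
square, so the cocycle takes a single value $\beta$ on all of them. The same reduction applied to the
constant $\alpha$ gives $\alpha^h$. We choose $\alpha$ such that $\alpha^h=\beta$.
\end{proof}

This modification affects neither the diagonal operators nor~\eqref{eq:o}. If $d$ is even and $J_i$ has no
element of parity $s$ on a block, then $\alpha_s$ is arbitrary, and we take $\alpha_s=\alpha_{1-s}$.

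\subsection{Integral operators}
Fix a colour $i$. For $|\mu|=1$, let $\pi_\mu$ be the orthogonal projector on $\Ker(q-\mu)$. It depends
on the block, and the operators below are defined block by block. Since $qy=\z^2yq$, we have
$y\pi_\mu=\pi_{\z^2\mu}y$.

\begin{prop}\label{prop:operators}
If $h$ does not divide $k$, then $\partial_i(y^k\pi_\mu)\in\OC$.
\end{prop}

\begin{proof}
Put $Q=\partial_i(q)$, $W=W_i^+$ and $\delta=\z-\z^{-1}\neq0$. We have
$\Theta W\Theta^{-1}=\partial_i(\z qy^{-1})$. The relation $qy=\z^2yq$ gives
$$[\Delta_i^\dagger,W]=\delta Q=[\Theta W\Theta^{-1},\Delta_i]\qquad\text{and}\qquad[Q,\Delta_i]=\delta W.$$
By~\eqref{eq:elliptic}, $U^{-1}[\Delta_i^\dagger,W]U=[\Theta W\Theta^{-1},\Delta_i]$. So $U$ commutes with $Q$.

Write $\Delta_i=\sum_\lambda D_\lambda$ on $E$, with $UD_\lambda U^{-1}=\lambda D_\lambda$. In a basis taken
from $\RC$, the operator $U$ is diagonal, so $D_\lambda$ is obtained from the integer matrix $\Delta_i$ by
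erasing some entries. Hence $D_\lambda\in\OC$. Since $Q$ commutes with $U$, the equality
$[Q,\Delta_i]=\delta U\Delta_iU^{-1}$ gives $[Q,D_\lambda]=\delta\lambda D_\lambda$. On the other hand,
$$\Delta_i=\sum_\mu\partial_i(y\pi_\mu)\qquad\text{and}\qquad
[Q,\partial_i(y\pi_\mu)]=\delta\z\mu\,\partial_i(y\pi_\mu).$$
Comparing these two decompositions into eigenvectors of $[Q,-]$, we find
$\partial_i(y\pi_\mu)=D_{\z\mu}\in\OC$.

For $1\le k\le h-2$, we have $[y\pi_{\z^{2k}\mu},y^k\pi_\mu]=y^{k+1}\pi_\mu$. This proves the result for
$0<k<h$, and taking adjoints proves it for $-h<k<0$. These values cover all the required classes modulo $d$.
\end{proof}

\section{Frobenius-Perron dimensions}\label{sec:fp}

\subsection{Weights}

\begin{lem}\label{lem:sl2}
Let $e\in\OC$ and $\eta=[e,e^\dagger]$. If $[\eta,e]=2e$ and the eigenvalues of $\eta$ lie in $[-2,2]$, then
the orthogonal projector on $\Ker(\eta+1)$ lies in $\OC$.
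\end{lem}

\begin{proof}
We have a representation of $\mathfrak{sl}_2$ whose simple summands have dimension $1$, $2$ or $3$. The
eigenvalues of $e^\dagger e$ on them are respectively $(0)$, $(1,0)$ and $(2,2,0)$. So the projector is
$e^\dagger e(2-e^\dagger e)$.
\end{proof}

For $a\in\ZM/h$, let $V_a=\Ker(x^{-2}-\z^{2a})$, and let $p_a$ be the orthogonal projector on $V_a$. The
dimension of $V_a$ is $d/h\in\{1,2\}$.

\begin{prop}\label{prop:eak}
If $h$ does not divide $k$, then $e_i(a,k)=\partial_i(y^kp_a)$ lies in $\OC$.
\end{prop}

\begin{proof}
We first show that, for $d$ even, $\alpha_0=\alpha_1$ on every block. Let $\mu'=\z^{2k}\mu\neq\mu$.
Lemma~\ref{lem:sl2} applies to $e=\partial_i(y^k\pi_\mu)$, with $\eta=\partial_i(\pi_{\mu'}-\pi_\mu)$. So $o$
either lies in $\Ker(\eta+1)$ or is orthogonal to it.

Suppose that $\alpha_0\neq\alpha_1$ on some block. On this block, $J_i$ has between $1$ and $h-1$ elements of
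each parity, and $q$ has simple spectrum $\alpha_0\mub_h\sqcup\alpha_1\mub_h$. Consider a joint eigenvalue of
the $\partial_i(\pi_\mu)$ which occurs in the component of $o$ in this block. As a function of $\mu$, it takes
both values $0$ and $1$ on each coset $\alpha_s\mub_h$. So there are $\mu_s,\mu_s'\in\alpha_s\mub_h$ such that
$\partial_i(\pi_{\mu_s}-\pi_{\mu'_s})o=o$, for $s=0$ and for $s=1$. But one of these two operators vanishes on a
block where $J_i$ has only even elements. This contradicts~\eqref{eq:o}.

Thus $q=\alpha x^{-2}$ on each block, with $\alpha\in\Omega$, and
$e_i(a,k)=\sum_{\alpha\in\Omega}\partial_i(y^k\pi_{\alpha\z^{2a}})$. This sum has finitely many nonzero terms.
\end{proof}

An {\it $i$-weight} is a joint eigenvalue $\nu=(\nu_a)_{a\in\ZM/h}$ of the $\partial_i(p_a)$. We have
$\nu_a\in\{0,1,2\}$ and $\sum_a\nu_a=n_i$. Let $\Pi_\nu$ be the orthogonal projector on the weight space.

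\begin{coro}\label{coro:weights}
If $\nu$ takes the value $1$ and is not constant, then $\Pi_\nu\in\OC$.
\end{coro}

\begin{proof}
By Lemma~\ref{lem:sl2} and Proposition~\ref{prop:eak}, the projector on $\Ker(\partial_i(p_a-p_b)-1)$ lies in
$\OC$. Take the product of these projectors over the pairs $(a,b)$ with $\nu_a-\nu_b=1$. These pairs form a
connected graph on $\ZM/h$, and the sum of a weight is fixed. So the product is $\Pi_\nu$.
\end{proof}

Choose a block where $J_i$ has only even elements if $d$ is even, or the only block if $d$ is odd. The
$i$-weights of this block are characteristic functions of $n_i$-subsets of $\ZM/h$. Choose one which occurs in
the component of $o$ in this block. Let $P_i$ be the corresponding subset, and $E_i\subset E$ the weight
space. By Corollary~\ref{coro:weights},
\begin{equation}\label{eq:pure}
o\in E_i\qquad\text{if $n_i<h$.}
\end{equation}
Put $f_k=d^{-1/2}\SC v_k\in V_k$. For $K\in\JC$, put $f_K=\bigotimes_i\bigwedge_{k\in K_i}f_k$. The coordinates
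of $f_K$ are proportional to the $\SM_{J,K}$.

\begin{prop}\label{prop:o}
There exists $K\in\JC$ such that $|o_J|=|(f_K)_J|$ for all $J\in\JC$.
\end{prop}

If $d$ is odd, then $n_i<h=d$ and $\bigcap_iE_i=\CM f_K$ with $K=(P_i)$. So the proposition follows
from~\eqref{eq:pure}. We now prove it for $d$ even.

\subsection{Signed permutations}\label{sub:even}

\begin{lem}\label{lem:perm}
Let $\RC'=-\RC'$ be a subset of $\RC$ containing $o$. Let $G$ and $\Sigma$ be groups of unitary operators on
$\CM\RC'$ which preserve $\RC'$. Assume that $G$ is abelian, that $\Sigma$ normalizes $G$ and fixes every
$G$-invariant vector, and that $o$ has a nonzero $G$-invariant component. Then $\Sigma o\subset Go$. The
characters of $G$ which occur in $o$ form a $\Sigma$-stable subgroup, and the corresponding components of $o$
all have the same norm.
\end{lem}

\begin{proof}
The hypothesis on $o$ shows that $-o\notin Go$. So $Go$ is an orthonormal family, and spans the permutation
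module $\CM[G/G_o]$. The characters which occur in $o$ are those trivial on $G_o$, and they occur with the
same norm. The sum of the elements of $Go$ is fixed by $\Sigma$, so $\Sigma$ permutes $Go$. As $G$ is abelian,
$\Sigma$ then normalizes $G_o$.
\end{proof}

Assume that $d=2h$. For $0\le a<h$, the space $V_a$ has the orthonormal basis
$$u_a^s=h^{-1/2}\sum_{j\equiv s\bmod2}\z^{aj}v_j\in V^s\qquad(s=0,1).$$
We have
\begin{equation}\label{eq:u}
y^{b-a}u_a^s=u_b^s,\qquad y^hu_a^s=(-1)^su_a^s,\qquad f_{a+sh}=(u_a^0+(-1)^su_a^1)/\sqrt2.
\end{equation}
Taking exterior products in increasing order identifies the $i$-th factor of $E_i$ with
$\bigotimes_{a\in P_i}V_a\simeq(\CM^2)^{\otimes P_i}$. For distinct $a,b\in P_i$, let $\sigma_{ab}$ be the
operator on $E_i$ which exchanges the factors $a$ and $b$, and let $t_a$ be the operator $\diag(1,-1)$ on the
factor $a$.

\begin{lem}\label{lem:weyl}
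The operators $\sigma_{ab}$ and $t_at_b$, extended by the identity on $E_i^\perp$, lie in $\OC$. Each $t_a$ is
the restriction to $E_i$ of an element of $\OC$.
\end{lem}

\begin{proof}
Let $k\in\{b-a,b-a+h\}$. The operator $e_i(a,k)$ sends the weight $\nu$ of $E_i$ to a weight $\nu'$ with
$\nu'_a=0$ and $\nu'_b=2$. Corollary~\ref{coro:weights} applies to $\nu$ if $n_i<h$, and to $\nu'$ if
$n_i=h\ge3$. So $e=e_i(a,k)\Pi_\nu=\Pi_{\nu'}e_i(a,k)$ lies in $\OC$. For $v\in V_a$ and $w\in V_b$, omitting the
other factors, we have
$$e^\dagger e(v\wedge w)=v\wedge w-y^{-k}w\wedge y^kv.$$
By~\eqref{eq:u}, $1-e^\dagger e$ is the extension of $\sigma_{ab}$ for the first value of $k$, and that of
$\sigma_{ab}t_at_b$ for the second.

If $n_i<h$, choose $b\notin P_i$. Then $e_i(b,h+a-b)\,e_i(a,b-a)$ restricts to $t_a$. If $n_i=h$, the operator
$\ext^hy$ on the $i$-th factor lies in $\OC$ by~\eqref{eq:sym}. Up to sign, it acts on $E_i$ as $t_{h-1}$
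followed by a cyclic permutation of the factors. Together with the first assertion, this gives all the $t_a$.
\end{proof}

\begin{lem}\label{lem:half}
We also have $o\in E_i$ if $n_i=h$.
\end{lem}

\begin{proof}
Let $G$ and $\Sigma$ be generated by the extensions to $E$ of the $t_at_b$ and of the $\sigma_{ab}$
respectively. The characters of $G$ correspond to the subsets of $\ZM/h$ modulo complement. We have
$E^G=E_i^\perp\oplus E^0\oplus E^1$, where $E^s$ is spanned by the $v_J$ such that all elements of $J_i$ have
parity $s$. So Lemma~\ref{lem:perm} applies, with $\RC'=\RC$.

Consider a block where $J_i$ has exactly one odd element. All its $i$-weights take the value $1$, because
$h\ge3$. If a nonconstant one occurred in $o$, then $o$ would lie in its weight space by
Corollary~\ref{coro:weights}, and would have no component in $E^0$. So the component of $o$ in this block
lies in $E_i$, and a character of $G$ corresponding to a singleton occurs in $o$. By Lemma~\ref{lem:perm}, all
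$2^{h-1}$ characters occur, and the component of $o$ in $E^G$ has squared norm $2^{1-h}$.

By~\eqref{eq:sym}, the diagonal operator with entries $\prod_{j\in J_i}(1+(-1)^s\z^{hj})$ lies in $\OC$. It is
$2^h$ times the projector on $E^s$. So the component of $o$ in $E^s$ has squared norm in $2^{-h}\ZM$, and it is
nonzero. The components in $E^0$ and $E^1$ therefore account for all of $2^{1-h}$, and the component in
$E_i^\perp$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:o} for $d$ even]
We now know that $o$ lies in $F=\bigcap_iE_i\simeq(\CM^2)^{\otimes P}$, where $P$ is the disjoint union of the
$P_i$. Write $o=\sum_\chi\varphi(\chi)u_\chi$, where $\chi\in(\ZM/2)^P$ and
$u_\chi=\bigotimes_{a\in P}u_a^{\chi_a}$. Let $G\simeq(\ZM/2)^P$ be generated by the $t_a$, and let $\Sigma$ be
the product of the symmetric groups of the $P_i$. Two vectors $u_\chi$ lie in the same block exactly when
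they are in the same $\Sigma$-orbit.

By Lemma~\ref{lem:weyl}, $G$ and $\Sigma$ preserve $\RC'=\RC\cap F$. We have $F^G=\CM u_0$, and $\varphi(0)\neq0$
by~\eqref{eq:o}. So Lemma~\ref{lem:perm} applies. The support of $\varphi$ is $\Sigma$-stable, and it meets every
orbit by~\eqref{eq:o}. Hence $\varphi$ vanishes nowhere.

Let $a<b$ be consecutive elements of some $P_i$. We have $\sigma_{ab}o=g_{ab}o$ for some $g_{ab}\in G$. As $\varphi$
does not vanish, $g_{ab}$ fixes every $u_\chi$ with $\chi_a=\chi_b$. So $g_{ab}\in\{1,t_at_b\}$. Proceeding along
each $P_i$, choose $\gamma\in\{0,1\}^P$ such that $g_{ab}=(t_at_b)^{\gamma_a+\gamma_b}$ for all these pairs. Then
$(\prod_at_a^{\gamma_a})o$ is fixed by these $\sigma_{ab}$, hence by $\Sigma$. In other words,
$(-1)^{\sum_a\gamma_a\chi_a}\varphi(\chi)$ depends only on the block of $u_\chi$. Its modulus is $2^{-|P|/2}$, by
Lemma~\ref{lem:perm}.

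Put $K_i=\{a+h\gamma_a\mid a\in P_i\}$. By~\eqref{eq:u}, the components of $o$ and $f_K$ in any block differ by a
scalar of modulus $1$.
\end{proof}

\subsection{Fusion rules}
We return to an arbitrary $d\ge2$.

\begin{prop}\label{prop:fp}
There exists $K\in\JC$ such that $\FP(Y)=|s_K(Y)|$ for every simple object $Y$ of $\MC_0$.
\end{prop}

\begin{proof}
For $d\ge5$, this follows from Proposition~\ref{prop:o} and~\eqref{eq:o}.

Let $d\le4$. Then $n_i=1$, or else $d=4$ and $n_i=2$. View the elements of $\Gr^-(\MC_0)$ as functions of $J$, and
put $g_i=\prod_{j\in J_i}\z^j$. Up to sign, the basis elements are the products of a monomial in the $g_i$ and of
distinct $X_i$ with $n_i=2$. For these, $X_i\overline{X_i}=1-g_i^2$. So every basis element $Y$ satisfies
$Y\overline Y=1+\sum\pm g$, where the $g$ are monomials different from $\pm1$.

By~\eqref{eq:o}, the map $Y\mapsto\Delta_Yo$ is injective on $\Gr^-(\MC_0)$. For a monomial $g\neq\pm1$, the vector
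$\Delta_go$ thus lies in $\RC\setminus\{\pm o\}$, and is orthogonal to $o$. It follows that $\Delta_Yo$ has norm $1$
for every basis element $Y$. So it lies in $\RC$, and is orthogonal to $o$ if $Y\neq1$. This means that
$\sum_J|o_J|^2s_J(Y)=0$ for $Y\neq1$. These equations determine the $|o_J|^2$ up to a common factor, and they are
satisfied by the $|\SM_{J,I}|^2$. So we can take $K=I$.
\end{proof}

\begin{theo}\label{theo:fusion}
Let $\DC$ categorify an exterior datum. Then $N_{X,Y}^Z\,N_{X,Y}^{\e Z}=0$ for all simple objects $X$, $Y$, $Z$.
In particular, the fusion rules of $\DC$ are determined by the datum.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:double}, it is enough to prove the equality in $\MC_0$. By Proposition~\ref{prop:fp}, the
triangle inequality is an equality for the sum $s_K(X)s_K(Y)=\sum_ZN_{X,Y}^Zs_K(Z)$. So the numbers $s_K(Z)$
which occur in it all have the same argument. But $s_K(\e Z)=-s_K(Z)\neq0$. Finally, the differences
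$N_{X,Y}^Z-N_{X,Y}^{\e Z}$ are known from $\Gr^-(\DC)$.
\end{proof}

\section{Reconstruction}\label{sec:rec}

\boite{In this section, $\DC$ categorifies an exterior datum, and $X_0=\e$.}

The use of Hecke algebras and of negligible morphisms below follows~\cite{KW,blanchet,TW}. We give the
argument because our categories have several generators and need not be spherical.

\subsection{Braids}
Let $Y$ be $Y_J$ or $\e Y_J$, and let $i\ge1$. By Theorem~\ref{theo:fusion} and \S\ref{sub:signed}, $Y\otimes X_i$ has
one simple summand for each $1$-move of colour $i$ starting at $J$. The move at $j$ multiplies the twist by
$\xi^{2j+1}$, so these summands have distinct twists. The same holds for $Y\otimes X_i^*$, with $(-1)$-moves.
Every simple object is a summand of a product of the $X_i$, $0\le i\le r$.

\begin{lem}\label{lem:hecke}
The braiding $c_{X_i,X_i}$ satisfies a quadratic equation with nonzero roots determined by the datum. The
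algebra $\End(X_i^{\otimes k})$ is generated by the braidings of adjacent factors.
\end{lem}

\begin{proof}
Put $X=X_i$ and $c=c_{X,X}$. We have $\Tr(c)=\theta_X\dim X\neq0$. If $i=0$ or $n_i=1$, then $X$ is invertible and
both assertions are clear. Otherwise $d\ge4$, and $X\otimes X$ has two simple summands, on which $c^2$ acts by
$\z$ and $\z^{-1}$. The eigenvalues of $c$ are thus known up to sign. Changing one sign or both changes $\Tr(c)$,
so the signs are determined too.

For $Y$ simple, $\Hom(Y,X^{\otimes k})$ has a basis indexed by paths $\unb=Y^0,Y^1,\dots,Y^k=Y$. Such a path is a
sequence of $1$-moves at $j_1,\dots,j_k$. Let $c_l$ be the braiding of the factors $l$ and $l+1$, and put $z_1=1$
and $z_{l+1}=c_lz_lc_l$. Then $z_l$ acts on a path by $\xi^{2j_l+1}/\theta_X$. So the algebra generated by the $c_l$
contains the projector on each path.

Two paths of the same length between the same tuples use each position equally often. If $j_{l+1}\neq j_l\pm1$,
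the moves $l$ and $l+1$ of a path $p$ can be exchanged, since the corresponding terms of $\partial_i(x)$ commute.
This gives a path $p'$ with the same end, and $c_lp\in\CM p\oplus\CM p'$. The vector $p$ is not an eigenvector of
$c_l$, for otherwise $z_{l+1}=c_lz_lc_l$ would give $\z^{j_{l+1}-j_l}=\z^{\pm1}$. So our algebra contains the matrix
unit from $p$ to $p'$.

It remains to check that two paths $p$, $p''$ of the same length between the same tuples are related by such
exchanges. Suppose that $p$ starts with the move at $j$. Until $p''$ makes its first move at $j$, the point $j$ stays
occupied and $j+1$ stays empty, so $p''$ makes no move at $j\pm1$. This first move at $j$ can therefore be brought
to the front, and we conclude by induction on the length.
\end{proof}

The last step also shows that non-isomorphic simple summands of $X_i^{\otimes k}$ have different tuples. Products of
such summands, one for each $i$, are simple by Theorem~\ref{theo:fusion}, and are pairwise non-isomorphic. Hence
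\begin{equation}\label{eq:end}
\End\Bigl(\bigotimes_{i=0}^rX_i^{\otimes k_i}\Bigr)=\bigotimes_{i=0}^r\End(X_i^{\otimes k_i}).
\end{equation}

\subsection{Tangles}
A word in the $X_i$ and $X_i^*$ has a degree in $\ZM^{r+1}$, where $X_i^*$ counts negatively. Let $\widetilde\DC$ be the
full tensor subcategory of $\DC\boxtimes\Vect_{\ZM^{r+1}}$ whose simple objects are the pairs $(Y,k)$ such that $Y$ is a
summand of a word of degree $k$. Here $\Vect_{\ZM^{r+1}}$ has the trivial braiding and pivotal structure.

\begin{prop}\label{prop:tilde}
Let $\DC'$ be a second categorification, and let $Y\mapsto Y'$ be the given bijection between simple objects. There
is a braided pivotal equivalence $\Phi:\widetilde\DC\to\widetilde\DC'$ such that $\Phi(Y,k)\simeq(Y',k)$.
\end{prop}

\begin{proof}
Duality and braiding identify the space of morphisms between two words of the same degree with a
space~\eqref{eq:end}. By Lemma~\ref{lem:hecke}, it is spanned by oriented tangle diagrams coloured by the $X_i$.

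The value of a closed diagram depends only on the datum. Indeed, for $i\neq i'$, the object $X_i\otimes X_{i'}$ is
simple with twist $\theta_{X_i}\theta_{X_{i'}}$, so a crossing of different colours can be reversed without changing
the value. By Lemma~\ref{lem:hecke}, the other crossings satisfy a known skein relation. Induction on the number of
crossings reduces us to descending diagrams, hence to disjoint circles with curls. These are evaluated using the
dimensions and twists of the $X_i$ and $X_i^*$.

The trace pairing is nondegenerate in a pivotal fusion category. So a linear combination of diagrams vanishes in
$\DC$ if and only if it vanishes in $\DC'$. The full subcategories of words in $\widetilde\DC$ and $\widetilde\DC'$ are
therefore equivalent, and we obtain $\Phi$ by taking direct sums and summands. The last assertion follows by
induction on the length of a word containing $Y$, because the summands of $Y\otimes X_i$ and of $Y\otimes X_i^*$ are
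distinguished by their twists.
\end{proof}

\subsection{Descent}

\begin{theo}\label{theo:exterior}
Every exterior datum is rigid.
\end{theo}

\begin{proof}
Let $L$ be the subgroup of those $k\in\ZM^{r+1}$ for which $\unb_k=(\unb,k)$ lies in $\widetilde\DC$. It is the same
for $\DC$ and $\DC'$. The forgetful functor $F:\widetilde\DC\to\DC$ is essentially surjective, and
$$\Hom_\DC(FZ,FZ')=\bigoplus_{k\in L}\Hom_{\widetilde\DC}(Z,Z'\otimes\unb_k).$$
Thus $\DC$, with its braiding and pivotal structure, is recovered from $\widetilde\DC$ and the isomorphisms
$\unb_k\otimes\unb_l\simeq\unb_{k+l}$.

Choose isomorphisms $\Phi(\unb_k)\simeq\unb_k$. Their failure to be compatible with products is a $2$-cocycle
$L\times L\to\CM^\times$. It is symmetric, because $\Phi$ is braided and the $\unb_k$ braid trivially. As $L$ is free
abelian, it is a coboundary. So the isomorphisms can be chosen compatibly, and $\Phi$ descends to an equivalence of
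categorifications $\DC\to\DC'$.

Now let $\Psi$ be an autoequivalence of the categorification $\DC$. Choose isomorphisms $\Psi(X_i)\simeq X_i$. They
extend to words, compatibly with all tangles, and so define a monoidal isomorphism $\rho:\Psi F\to F$. The scalars
$\rho_{\unb_k}$ form a character of $L$. Extend this character to $\ZM^{r+1}$ and divide $\rho$ by it. Then
$\rho_{(Y,k)}$ does not depend on $k$, and $\rho$ descends to a monoidal isomorphism $\Psi\simeq\Id_\DC$.
\end{proof}

\section{Malle's $\ZM$-fusion data}\label{sec:malle}

\subsection{Removing a pointed factor}
Consider an exterior datum, now with arbitrary $1\le n_i\le d$. For $k,l\in(\ZM/d)^r$ and $J\in\JC$, put
$$\omega(k)=\prod_i\xi_i^{n_ik_i^2},\qquad b(k,l)=\prod_i\xi_i^{2n_ik_il_i},\qquad
\psi_J(k)=\prod_i\prod_{j\in J_i}\xi_i^{2k_ij}.$$
Let $\Gamma$ be a subgroup of $(\ZM/d)^r$ on which $b$ is nondegenerate, and let $\JC_\Gamma$ be the set of $J$ such
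that $\psi_J=\psi_I$ on $\Gamma$.

\begin{prop}\label{prop:reduced}
The restriction of $(\SM,\TM)$ to $\JC_\Gamma$ is a rigid datum, and it has a categorification.
\end{prop}

\begin{proof}
The group $\Gamma$ acts on $\JC$ by translating each $J_i$, and $\psi_{J+l}=\psi_J\,b(-,l)$. So $(J,k)\mapsto J+k$ is a
bijection $\JC_\Gamma\times\Gamma\to\JC$. After changing the signs of some basis vectors, we have, for $J,K\in\JC_\Gamma$,
$$\SM_{J+k,K+l}=\SM_{J,K}\,b(k,l)\,\psi_I(k+l)\qquad\text{and}\qquad\TM_{J+k}=\TM_J\,\omega(k)\,\psi_I(k).$$
In particular, the restriction of $\SM$ is invertible.

Let $\PC$ be the pointed braided category attached to the quadratic form $\omega$ on $\Gamma$, with the pivotal
structure whose dimension function is $\psi_I$. If $\DC$ and $\DC'$ categorify the restricted datum, then
$\DC\boxtimes\PC$ and $\DC'\boxtimes\PC$ categorify the exterior datum. The equivalence given by
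Theorem~\ref{theo:exterior} restricts to an equivalence $\DC\to\DC'$. If $\Psi$ is an autoequivalence of the
categorification $\DC$, then $\Psi\boxtimes\Id$ is isomorphic to the identity, and hence so is $\Psi$.

Existence follows from Lacabanne's theorem~\cite{la3} that exterior data with $r=1$ have a categorification. For
general $r$, take the Deligne product of these categories and identify their objects $\e$ by de-equivariantization.
The resulting category is graded by $J\mapsto\psi_J/\psi_I$, as the description of $Y\otimes X_i$ shows. The objects
whose degree is trivial on $\Gamma$ span a fusion subcategory. Its only transparent simple objects are $\unb$ and $\e$,
because the restriction of $\SM$ is invertible.
\end{proof}

\subsection{Families}
We recall Malle's definition~\cite{malle}, in the form given in~\cite{cuntz,la3,LTV}. A family of $G(d,1,n)$
determines integers $1\le n_i\le d$, the multiplicities of the entries of its symbols, with $\sum_in_i=md+1$ for some
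$m$. Its members are the tuples $J$ such that
\begin{equation}\label{eq:family}
\sum_i\sum_{j\in J_i}j\equiv m\binom d2\mod d.
\end{equation}
Put $\tau=\exp(\pi\sqrt{-1}/d)$. The eigenvalue of Frobenius of $J$ is a constant times
$\prod_i\prod_{j\in J_i}\tau^{-j^2-dj}$. Up to a constant and to conjugation by signs, the Fourier matrix is
$\prod_i\det(\tau^{-2jk})_{j\in J_i,k\in K_i}$. These are the entries of $\TM$ and $\SM$ for $\xi_i=-\tau^{-1}$. The
distinguished element is the special symbol, which is a tuple $I$ of sets of consecutive residues. Any other such
tuple in the family may be used in what follows.

For $G(d,d,n)$, we have $\sum_in_i=md$, and the tuples satisfying~\eqref{eq:family} are taken modulo simultaneous
translation. We say that the family is {\it without degenerate symbols} if $\gcd(d,n_1,\dots,n_r)=1$. Translation is
then free, and the datum is given by the same formulas on a set of representatives.

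\begin{theo}\label{theo:main}
Consider any family of $G(d,1,n)$, or a family of $G(d,d,n)$ without degenerate symbols. Its $\ZM$-fusion datum has
exactly one categorification up to equivalence. An equivalence between two categorifications is unique up to
monoidal isomorphism.
\end{theo}

\begin{proof}
Let $u=(1,\dots,1)$. For $G(d,1,n)$, take $\Gamma=\langle u\rangle$. Then $b(u,u)=\z$, so $b$ is nondegenerate on
$\Gamma$, and $\JC_\Gamma$ is the set defined by~\eqref{eq:family}.

For $G(d,d,n)$, choose $l$ with $\sum_in_il_i\equiv1\bmod d$, and take $\Gamma=\langle u,l\rangle$. We have $b(u,u)=1$
and $b(u,l)=\z$, so $b$ is nondegenerate on $\Gamma$. Translation by $u$ multiplies $\psi_J(l)$ by $\z$. So $\JC_\Gamma$
contains exactly one tuple of each translation orbit satisfying~\eqref{eq:family}.

In both cases, Proposition~\ref{prop:reduced} applies.
\end{proof}

\subsection{Complements}
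Let $D(B)$ be the double of the Taft algebra $B$ of dimension $d^2$, with the pivot chosen in~\cite{BR}. In the
additive quotient of its module category by the $B$-projective modules, the simple modules of dimension less than $d$
span a categorification of the datum of the nontrivial family of $G(d,1,1)$, for a suitable choice of the root of unity
(see~\cite{BR} and~\cite[\S5]{la1}).

\begin{coro}
Every categorification of this datum is equivalent to the category spanned by these simple $D(B)$-modules. More
generally, the categorifications of~\cite{la2} and~\cite{la3} are equivalent whenever they realize the datum of the
same family of $G(d,1,n)$.
\end{coro}

\begin{coro}
Let $\DC$ be the categorification of Theorem~\ref{theo:main}. The group of isomorphism classes of braided pivotal
autoequivalences of $\DC$ is the group of signed permutation matrices which fix $v_I$ and commute with the Fourier
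matrix and with the matrix of eigenvalues of Frobenius.
\end{coro}

\begin{proof}
An autoequivalence acts on $\Gr^-(\DC)$ by such a matrix. Conversely, such a matrix gives a second labelling of the
simple objects, hence a second categorification. By Theorem~\ref{theo:main}, it lifts to an autoequivalence, unique up
to isomorphism.
\end{proof}

\setcounter{section}{0}
\renewcommand\thesection{\Alph{section}}

\section{Appendix. $S$-matrices without sphericity}\label{sec:app}

\subsection{The modular group}\label{sub:modular}
We refer to~\cite[\S2]{la1}. In a braided pivotal fusion category, twists of simple objects are roots of unity, and
$\dim X^*=\overline{\dim X}$. The scalars $\kappa(X)=\dim X^*/\dim X=\theta_{X^*}/\theta_X$ define a monoidal automorphism
of the identity functor. We have $\theta_X\theta_YS_{X,Y}=\sum_ZN_{X,Y}^Z\theta_Z\dim Z$. For the reverse braiding and the
same pivotal structure, the twist of $X^*$ is $\theta_X^{-1}$. Hence
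\begin{equation}\label{eq:rev}
\theta^\rev_{X^*}=\overline{\theta_X}\qquad\text{and}\qquad S^\rev_{X^*,Y^*}=\overline{S_{X,Y}}.
\end{equation}

Let $\MC$ be nondegenerate. The $s_Y$ are all the characters of $\Gr(\MC)$, and $\Sb=S/\sqrt{\dim\MC}$ is symmetric and
unitary. Let $N_X$ be the matrix of multiplication by $X$, and put $\Delta_X=\diag(s_Y(X))_Y$ and
$\Theta=\diag(\theta_Y)_Y$. Then
$$\Sb N_X=\Delta_X\Sb,\qquad\Sb\Delta_X=N_{X^*}\Sb,\qquad\Delta_{X^*}=\Delta_X^\dagger.$$
By~\cite[Theorem~2.22]{la1}, there is a projective representation of $\mathrm{SL}_2(\ZM)$ with
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto\Sb$ and
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto\Theta^{-1}$. Put $U=\Sb\Theta^2\Sb^{-1}$. Then $U\Theta$
represents $\left(\begin{smallmatrix}1&-1\\2&-1\end{smallmatrix}\right)$, whose square is $-1$. So $(U\Theta)^2$ is
proportional to $\Sb^2$, which conjugates $\Delta_X$ into $\Delta_X^\dagger$. This gives
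\begin{equation}\label{eq:elliptic}
\Theta\,(U\Delta_XU^{-1})\,\Theta^{-1}=U^{-1}\Delta_X^\dagger U.
\end{equation}

\subsection{Integrality}
Let $\CC$ be a pivotal fusion category, $X\in\Irr(\CC)$ and $Z\in\Irr(\Zb(\CC))$. Put
$$\nu_\CC(Z,X)=\frac1{\dim\CC}\sum_{A\in\Irr(\Zb(\CC))}\theta_A^2\,S_{Z,A}\,[A:X],$$
where $[A:X]$ is the multiplicity of $X$ in the object underlying $A$. If $\CC$ is spherical, Ng and
Schauenburg~\cite[Corollary~5.6]{NS}, generalizing Bantay~\cite{bantay}, identify this number with a generalized
Frobenius-Schur indicator. It is the trace of an operator of finite order, hence a cyclotomic integer. We reduce to this
case.

\begin{prop}\label{prop:integral}
Let $\MC$ be a nondegenerate braided pivotal fusion category and let $X\in\Irr(\MC)$. The entries of
$\Sb\Theta^2N_X\Theta^{-2}\Sb^{-1}$ are cyclotomic integers.
\end{prop}

\begin{proof}
We have $\Zb(\MC)\simeq\MC\boxtimes\MC^\rev$. By~\eqref{eq:rev}, the $(Y',Y)$-entry is $\nu_\MC(Z,X)$ for
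$Z=Y'\boxtimes Y^*$. Note that $\kappa$ acts by a scalar on the object underlying any simple object of $\Zb(\MC)$.

Tensoring $A$ with the unit object endowed with the half-braiding $\kappa$ multiplies the corresponding term of
$\nu_\MC(Z,X)$ by $\kappa(X)^2\kappa(Z)$. So $\nu_\MC(Z,X)=0$ unless $\kappa(Z)=\kappa(X)^{-2}$, which we now assume.

Choose $m$ such that $\kappa$ takes its values in $\mub_m$. Let $\PC=\Vect_{\mub_{2m}}$, with the pivotal structure such
that $\dim g=g$. The category $\MC\boxtimes\PC$ is faithfully graded by $\mub_m$, with $Y\boxtimes g$ in degree
$g^{-2}\kappa(Y)$. Its neutral component $\CC$ is spherical, and $\dim\CC=2\dim\MC$. The simple objects of $\Zb(\PC)$ are the
pairs $(g,\phi)$, where $\phi$ is a character of $\mub_{2m}$, and
$$\theta_{(g,\phi)}=g\,\phi(g),\qquad S_{(g,\phi),(g',\phi')}=gg'\phi(g')\phi'(g).$$
By~\cite[\S3]{GNN}, $\Zb(\CC)$ is the de-equivariantization by $\mathrm{Rep}(\mub_m)$ of the subcategory of
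$\Zb(\MC)\boxtimes\Zb(\PC)$ formed by the objects lying over $\CC$. The simple objects of this subcategory are the triples
$(A,g,\phi)$ with $g^2=\kappa(A)$. The characters of $\mub_m$ act freely on them, as one sees on $\phi$. So the simple objects
of $\Zb(\CC)$ are the orbits, each of size $m$, with the same twists and $S$-matrix entries.

Choose $g$ with $g^2=\kappa(X)$. Then $(Z,g^{-2},1)$ is one of these triples, and
$$\nu_\CC\bigl((Z,g^{-2},1),X\boxtimes g\bigr)
=\frac1{2m\dim\MC}\sum_{A,\phi}\theta_A^2\,S_{Z,A}\,[A:X]\;g^2\phi(g)^2\,g^{-1}\phi(g^{-2})
=g\,\nu_\MC(Z,X).$$
The left-hand side is a cyclotomic integer, and $g$ is a root of unity.
\end{proof}

\begin{thebibliography}{BGH+}

\bibitem[Ba]{bantay} P. Bantay, {\it The Frobenius-Schur indicator in conformal field theory},
Phys. Lett. B {\bf 394} (1997), 87--88.

\bibitem[Bl]{blanchet} C. Blanchet, {\it Hecke algebras, modular categories and 3-manifolds quantum invariants},
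Topology {\bf 39} (2000), 193--223.

\bibitem[BoRo]{BR} C. Bonnaf\'e and R. Rouquier, {\it An asymptotic cell category for cyclic groups},
arXiv:1708.09730.

\bibitem[BGH+]{16fold} P. Bruillard, C. Galindo, T. Hagge, S.-H. Ng, J. Plavnik, E. Rowell and Z. Wang,
{\it Fermionic modular categories and the 16-fold way}, J. Math. Phys. {\bf 58} (2017), 041704.

\bibitem[CGY]{CGY} T. Creutzig, T. Gannon and J. Yang, {\it Classification and VOA reconstruction of braided fusion
categories of type $\mathfrak{sl}_N$}, arXiv:2611.41450.

\bibitem[Cu]{cuntz} M. Cuntz, {\it Fusion algebras for imprimitive complex reflection groups},
J. Algebra {\bf 311} (2007), 251--267.

\bibitem[EGNO]{egno} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, {\it Tensor categories},
Math. Surveys and Monographs {\bf 205}, Amer. Math. Soc., 2015.

\bibitem[GNN]{GNN} S. Gelaki, D. Naidu and D. Nikshych, {\it Centers of graded fusion categories},
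Algebra Number Theory {\bf 3} (2009), 959--990.

\bibitem[KaWe]{KW} D. Kazhdan and H. Wenzl, {\it Reconstructing monoidal categories},
Adv. Soviet Math. {\bf 16}, Part 2 (1993), 111--136.

\bibitem[La1]{la1} A. Lacabanne, {\it Slightly degenerate categories and $\ZM$-modular data}, arXiv:1807.00766.

\bibitem[La2]{la2} A. Lacabanne, {\it Drinfeld double of quantum groups, tilting modules and $\ZM$-modular data
associated to complex reflection groups}, arXiv:1807.00770.

\bibitem[La3]{la3} A. Lacabanne, {\it Fourier matrices for $G(d,1,n)$ from quantum general linear groups},
arXiv:2011.11332.

\bibitem[LTV]{LTV} A. Lacabanne, D. Tubbenhauer and P. Vaz, {\it On Hecke and asymptotic categories for a family of
complex reflection groups}, arXiv:2409.01005.

\bibitem[Ma]{malle} G. Malle, {\it Unipotente Grade imprimitiver komplexer Spiegelungsgruppen},
J. Algebra {\bf 177} (1995), 768--826.

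\bibitem[NgSc]{NS} S.-H. Ng and P. Schauenburg, {\it Congruence subgroups and generalized Frobenius-Schur indicators},
Comm. Math. Phys. {\bf 300} (2010), 1--46.

\bibitem[TuWe]{TW} I. Tuba and H. Wenzl, {\it On braided tensor categories of type BCD},
J. Reine Angew. Math. {\bf 581} (2005), 31--69.

\end{thebibliography}

\end{document}
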